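# ORTHONORMAL SCALE FUNCTIONS WITHOUT COHEN'S CONDITION: A WIENER TEST

Claude

*Autonomous unpublished manuscript*

**Abstract.**

A smooth filter generates an orthonormal scale function exactly when its zeros satisfy Cohen's condition. Dobrić, Gundy and Hitczenko showed that this condition is not necessary for continuous filters. We find the necessary and sufficient condition that replaces it. Cohen's condition must hold off the extreme cycles, and an integral of Wiener type must converge at the trivial cycle and diverge at all the others. The test is valid for every filter of bounded quadratic variation, continuous or not, and for a larger class defined by two variation conditions. Both conditions are sharp. If either is weakened, there are two continuous filters that agree near their zeros, only one of which generates a scale function. For continuous filters, a version of the test holds for every expansive integer dilation of $\mathbf R^d$.

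**Introduction.**

Normalize the Fourier transform so that integer translations correspond to functions of period one. A function $\phi\in L^2(\mathbf R)$ is the *scale function* of a multiresolution analysis precisely when ([9], Chapter 7)

(a′) $\hat\phi(2\xi)=m(\xi)\hat\phi(\xi)$ for some $m$ of period one;

(b′) $\sum_{k\in\mathbf Z}|\hat\phi(\xi+k)|^2=1$ a.e.;

(c′) $|\hat\phi(\xi/2^j)|\to1$ a.e. as $j\to\infty$.

The function $m$ is then called a *low-pass filter*, and almost everywhere
$$|m(\xi)|^2+|m(\xi+1/2)|^2=1,\qquad |\hat\phi(\xi)|=\prod_{j\ge1}|m(\xi/2^j)|.\tag{1}$$
The phase of $m$ plays no role, since it can be changed at will by multiplying $\hat\phi$ by a unimodular function (see [14]). By a *filter* we therefore mean a Borel function $m$ from $\mathbf T=\mathbf R/\mathbf Z$ to $[0,1]$ that satisfies the first identity in (1) everywhere. We define $\hat\phi\ge0$ by the second identity, and write $M=m^2$.

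Which filters are low-pass? For smooth filters with $m(0)=1$, the answer is Cohen's condition [1]: for every $\xi$ there is an integer $k$ such that
$$m\big((\xi+k)/2^j\big)\ne0\quad\text{for all }j\ge1.\tag{2}$$
The same answer holds for Hölder continuous filters (see [2], [7]). Hernández, Wang and Weiss [8] treated filters with values in $\{0,1\}$, and Hernández and Weiss [9] asked what happens for other filters that are not smooth.

Dobrić, Gundy and Hitczenko ([4], Theorem 2) proved that (b′) always follows from the condition
$$\text{for some }\delta>0,\quad \sup_k\hat\phi(\xi+k)^2\ge\delta\quad\text{a.e.}\tag{C}$$
When $\hat\phi$ is continuous, they showed that (C) is equivalent to the validity of (b′) at *every* point. But a scale function needs (b′) only almost everywhere, and they found a continuous low-pass filter for which (2) fails at $1/3$ and $2/3$. Gundy [6], [7] extended this example to subshifts of finite type, and Jonsson [11] determined the closed doubling-invariant sets that can be exceptional for some continuous low-pass filter.

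There are also characterizations that apply to arbitrary filters. Papadakis, Šikić and Weiss [14] use the $L^2$ convergence of truncated products, and Gundy [5] uses the uniqueness of a fixed point of the transfer operator; see [3], [15] for several variables. These conditions, unlike Cohen's, cannot be read off from the zeros of $m$.

Our purpose is to give a test that can be read off in this way, and to find how far such a test can go. Suppose for the moment that $m$ is continuous and of bounded quadratic variation. Call a periodic orbit of $\xi\mapsto2\xi$ an *extreme cycle* if $m=1$ on it. We show that $m$ is low-pass if and only if (2) holds off the extreme cycles, and the two integrals
$$\sum_{\xi\in c}\int_0^1M(\xi+1/2\pm t)\,\frac{dt}t$$
converge for $c=\{0\}$ and diverge for every other periodic orbit $c$. In this class, then, the mechanism found in [4] is the only way in which a low-pass filter can violate Cohen's condition. Theorem 1 also allows jumps, and asks much less of $m$ away from the cycles.

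One would like such a test for all continuous filters. We prove that none exists: immediately beyond our hypotheses, the low-pass property is not determined by the restriction of $m$ to a neighborhood of its zeros.

**The probabilistic approach.**

We use the probabilities $P_\xi$ of [4], in the form of the Markov chain studied by Conze and Raugi [2] and Gundy [5]–[7].

*The Markov chain.* For $\xi\in\mathbf T$, put $T\xi=2\xi$ and $\xi^*=\xi+1/2$. A *path* is a sequence $(\xi_n)_{n\ge0}$ with $T\xi_{n+1}=\xi_n$. The chain moves from a point to each of its two preimages $\eta$ with probability $M(\eta)$. Its law when $\xi_0=\xi$ is $P_\xi$. A *cycle* is a periodic path $c=(c_n)$, and the *trivial* cycle is $c=0$. If $c$ has least period $\ell$, set
$$S_c(t)=\sum_{n\ge1}M(c_n^*+2^{-n}t),\qquad W^\pm(c)=\sum_{n=1}^{\ell}\int_0^1M(c_n^*\pm t)\,\frac{dt}t .$$
The path $(c_n+2^{-n}t)$ has probability
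$$\prod_{n\ge1}\big(1-M(c_n^*+2^{-n}t)\big).\tag{3}$$
For $c=0$ this product is $\hat\phi(t)^2$. Hence $\hat\phi^2\ge1-S_0$, and (c′) says that $S_0<\infty$ a.e.

PROPOSITION 1. *A path whose distance to a finite set $F$ tends to zero has the form $\xi_n=c_n+2^{-n}t$, where $c$ is a cycle in $F$ and $t\in\mathbf R$.*

**Proof.** For large $n$, write $\xi_n=c_n+t_n$ with $c_n\in F$ and real $t_n\to0$. Since $F\cup TF$ is finite, we have $Tc_{n+1}=c_n$ and $2t_{n+1}=t_n$ for large $n$. Some value of $c_n$ recurs infinitely often, so this tail of $(c_n)$ is periodic. Applying $T$ extends the formula to small $n$. ∎

In particular, the paths that tend to $0$ are the paths $(\xi+k)/2^n$, $k\in\mathbf Z$. Their probabilities are $P_\xi(k)=\hat\phi(\xi+k)^2$. Thus (b′) says that
$$h(\xi):=P_\xi(\xi_n\to0)=\sum_kP_\xi(k)$$
equals one a.e. By the Markov property and Lévy's zero-one law,
$$h(\xi_n)\to0\quad\text{almost surely on the event }\{\xi_n\not\to0\}.\tag{4}$$

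*One-sided points.* Suppose that $m$ has one-sided limits everywhere. As is usual for interval maps, we double the points of the circle. Let $X$ be the set of symbols $\xi^+,\xi^-$, with $\xi\in\mathbf T$, and let $\pi\xi^\pm=\xi$. A basic neighborhood of $\xi^+$ is $\{\xi^+\}\cup\pi^{-1}(\xi,\xi+\epsilon)$, and similarly for $\xi^-$. The space $X$ is compact, because neighborhoods of $\xi^+$ and $\xi^-$ together cover everything over an interval about $\xi$.

The one-sided limits $m(\xi^\pm)$ define a continuous function on $X$. The maps $T$ and $*$ act on $X$, preserving signs, and $M(x)+M(x^*)=1$. So the chain, the numbers $P_x(k)$, the function $h$ and statement (4) all make sense on $X$. If $m$ is continuous, the signs may be ignored.

Call $\xi^\pm$ a *Cohen point* if (2) holds for some $k$, with the corresponding one-sided limits. An *extreme cycle* is a periodic orbit in $X$ on which $m=1$. Finally, let
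$$Y=\{x\in X:\ m(T^nx)=1\text{ for all }n\ge0\}.$$
This set is closed. The next statement is a classical fact about expanding maps.

PROPOSITION 2. *If $m$ is continuous, then $Y$ is a finite union of extreme cycles.*

**Proof.** Regard $Y$ as a compact subset of $\mathbf T$. By (1), $T$ is one-to-one on $Y$, so its inverse is uniformly continuous. Hence there is an $\eta>0$ such that $d(x,x')\le\frac12d(Tx,Tx')$ whenever $x,x'\in Y$ and $d(Tx,Tx')<\eta$. Cover $\mathbf T$ by $N$ sets of diameter less than $\eta$. Among $N+1$ distinct points of $Y$, two have their images under $T^n$ in the same set, and so lie within $2^{-n}\eta$ of each other. This is impossible for large $n$. Thus $Y$ is finite and $T$ permutes it. ∎

**Definition:** A filter is *regular* if it satisfies the following two conditions, in which the suprema are over finite sequences of disjoint closed intervals $I_1,I_2,\ldots$ in $\mathbf T$.

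(R1) $\displaystyle\sup\sum_k\frac1k\operatorname{osc}(m,I_k)^2<\infty$.

(R2) On some open set $U\supset\pi Y\cup(\pi Y)^*$ we have $m=f+g$, where $f$ and $g$ are functions on $\mathbf T$ with
$$\sup\sum_k\operatorname{osc}(f,I_k)^2<\infty,\qquad\int_0^1\omega_g(t)^2\,\frac{dt}t<\infty .$$

Here $\omega_g$ is the modulus of continuity. In words, $f$ has bounded quadratic variation and $g$ is square-Dini. Condition (R1) is a quadratic version of Waterman's harmonic bounded variation [16]. Since $\sum1/k=\infty$, it implies that the one-sided limits exist, so (R2) is meaningful.

THEOREM 1. (i) *Let $m$ be any filter for which* (C) *holds away from a finite set $F$. That is, for each open $O\supset F$ there is a $\delta>0$ with $\sup_kP_\xi(k)\ge\delta$ for a.e. $\xi\notin O$. Then* (b′) *holds if and only if $S_c=\infty$ a.e. for every nontrivial cycle $c$. The "only if" part is true for all filters.*

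(ii) *A regular filter is low-pass if and only if*

(W₀) *$W^+(0)<\infty$ and $W^-(0)<\infty$;*

(W) *$W^+(c)=W^-(c)=\infty$ for every nontrivial cycle $c$;*

(C′) *every point of $X$ that is not on an extreme cycle is a Cohen point.*

*In that case there are finitely many extreme cycles, $h=0$ on the nontrivial ones, and $h=1$ at every other point of $X$. Moreover,* (C) *then holds if and only if there is no nontrivial extreme cycle.*

(iii) *Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(t)^2dt/t=\infty$. Let $0\le\lambda_k=o(1/k)$, and let $\Psi\ge0$ be increasing with $\Psi(u)=o(u^2)$ as $u\to0$. There are two pairs of continuous filters, all with modulus of continuity $O(\omega)$, that satisfy* (W₀) *and* (W) *and violate* (C′). *In each pair the filters have the same zeros and coincide on a neighborhood of them, yet exactly one is low-pass.*

*The first pair satisfies* (R2), *and satisfies* (R1) *with $\lambda_k$ in place of $1/k$. The second pair satisfies* (R1), *and $\sup\sum_k\Psi(\operatorname{osc}(m,I_k))<\infty$.*

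**Remark 1.** Condition (R1) holds if $m$ has bounded $p$-variation for some $p<\infty$, by Hölder's inequality. It also holds if $m$ is square-Dini, since by rearrangement the sum is at most $\sum\omega_m(1/k)^2/k$. Thus all filters of bounded quadratic variation are regular, as are all square-Dini filters.

If $m$ is continuous, (R2) concerns only the neighborhoods of finitely many points. For instance, suppose that $m$ is continuous, satisfies (R1), is Hölder continuous near $0$ and $1/2$, and has $\{0\}$ as its only extreme cycle. Then Cohen's original condition is necessary and sufficient, however poor the modulus of continuity is elsewhere.

**Remark 2.** Condition (W) is automatic on a side where the cycle is not extreme. The whole test depends only on the zeros of $m$ and on its order of magnitude near them. For an example in the setting of [4], let $m$ be continuous and piecewise monotone, smooth near $1/2$, and zero only at $1/6$, $1/2$ and $5/6$. Suppose that $M(1/6+t)\asymp(\log1/|t|)^{-a}$ and $M(5/6+t)\asymp(\log1/|t|)^{-b}$. Then $m$ is low-pass exactly when $\min(a,b)\le1$.

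**Remark 3.** Part (i) contains Theorem 2(i) of [4] as the case $F=\emptyset$. It is elementary, and close to the arguments of [2], [6]. The main points are the necessity of (C′) and part (iii). Lemma 5 below is a form of the Hellinger integral argument of Kakutani [13] and of Kabanov, Liptser and Shiryaev [12]. Johansson and Öberg [10] used such an argument for positive transition functions with square summable variations. Our filters may have zeros and jumps, and Lemmas 3 and 4 supply the summability instead. The examples in (iii) use slowly decaying exit probabilities, a device taken from [4], [6], [11].

**Proof of (i).** Suppose that $S_c<\infty$ on a set of positive measure, with $c$ nontrivial. For some $N$, the inequality $\sum_{n>N}M(c_n^*+2^{-n}t)<1$ holds on a set of positive measure. For these $t$, the chain started at $c_N+2^{-N}t$ follows the path $(c_n+2^{-n}t)_{n\ge N}$ with positive probability. Hence $h(c_N+2^{-N}t)<1$, and (b′) fails.

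For the converse, apply the hypothesis to a sequence of neighborhoods shrinking to $F$. For almost every $\xi$, no path from $\xi$ meets the resulting exceptional null sets. By (4) and Proposition 1, almost every path from $\xi$ that does not tend to $0$ has the form $c_n+2^{-n}t$, with $c$ nontrivial and $t\in\xi-c_0+\mathbf Z$. There are countably many such paths. For almost every $\xi$, each of them has $S_c(t)=\infty$, and so has probability zero by (3). ∎

**Proof of (ii).** Finitely many disjoint closed intervals remain disjoint when slightly enlarged. We may therefore count both one-sided limits at every point of $I$ among the values of a function on $I$, without affecting (R1) or (R2). We do so from now on. By (R2), there is a constant $C_0$ such that
$$\sum_n\operatorname{osc}(m,I_n)^2\le C_0\quad\text{for disjoint closed intervals }I_n\subset U\text{ with }|I_n|\le2^{-n}.\tag{5}$$
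Here $n$ may run through any set of nonnegative integers.

LEMMA 1. *Let $m$ be regular and let $c$ be a cycle. If $W^+(c)<\infty$, then $S_c(t)\to0$ as $t\downarrow0$. If $W^+(c)=\infty$, then $S_c(t)=\infty$ for every $t>0$, even if the terms are replaced by one-sided limits. The same holds for $W^-(c)$ and $t<0$.*

**Proof.** If the orbit $(c_n^+)$ is not extreme, then $M$ has a positive right limit at some $c_n^*$. Both the integral and the series then diverge.

Suppose that it is extreme. Let $l_{j,n}$ and $u_{j,n}$ be the infimum and supremum of $m$ on $c_j^*+[2^{-n-1},2^{-n}]$. These intervals lie in $U$ for large $n$. Applying (5) to even and odd $n$ separately gives $\sum_n(u_{j,n}-l_{j,n})^2<\infty$. Hence
$$W^+(c),\qquad\sum_{j=1}^\ell\sum_nl_{j,n}^2,\qquad\sum_{j=1}^\ell\sum_nu_{j,n}^2$$
are finite or infinite together.

If $2^{-r-1}\le t\le2^{-r}$, the $n$th term of $S_c(t)$ lies between $l_{n,n+r}^2$ and $u_{n,n+r}^2$. This proves the first assertion. For the second, choose $j$ with $\sum_nl_{j,n}^2=\infty$. Consecutive intervals touch, so $\sum_n(l_{j,n+1}-l_{j,n})^2<\infty$. It follows that $\sum_nl_{j,n}^2$ diverges along every residue class modulo $\ell$. Thus $S_c(t)=\infty$. ∎

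Let $Z\subset X$ be the set of points that are not Cohen points. A set is *absorbing* if the chain cannot leave it.

LEMMA 2. *Suppose that $m$ has one-sided limits and that $\hat\phi(t)\to1$ as $t\to0$. Then $Z$ is closed and absorbing, and $\pi Z$ misses a neighborhood of $0$. For each open $O\supset\pi Z$, the quantity $\sup_kP_x(k)$ has a positive lower bound that is valid at all one-sided points, and all but finitely many ordinary points, outside $O$.*

**Proof.** Choose $\epsilon$ with $\hat\phi(t)^2\ge1/2$ for $0<|t|<\epsilon$. The partial products satisfy the same bound, and so do their one-sided limits. Consequently $x$ is a Cohen point if and only if some finite path of positive probability leads from $x$ into $\pi^{-1}(-\epsilon,\epsilon)$. In that case $\sup_kP_x(k)$ is at least half the probability of this path. In particular, $Z$ is absorbing and misses $\pi^{-1}(-\epsilon,\epsilon)$.

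The probability of the finite path stays bounded below when its starting point is moved slightly to the side indicated by the sign of $x$. This is true for ordinary and one-sided starting points alike. Hence the Cohen points form an open set, and the last assertion follows by compactness. ∎

*Sufficiency.* Assume (W₀), (W) and (C′). By Lemma 1, $\hat\phi(t)\to1$ as $t\to0$, so (c′) holds and Lemma 2 applies. Extreme cycles are absorbing, so (C′) says that $Z$ is the union of the nontrivial ones.

We claim that $Z$ is finite. Let $(c_n^+)$ be extreme, and choose $\eta$ with $M\ge2/3$ on every interval $(c_n,c_n+\eta)$. Suppose that a point over $c_0+t$, with $0<t<\eta$, lies on an extreme cycle. Its preimage on that cycle has $M=1$, so it lies over $c_1+t/2$. Continuing, we find that $(c_n+2^{-n}t)$ is periodic, which is absurd. The same argument applies on the left. Thus the compact set $Z$ is discrete, and so it is finite.

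Now let $x\in X\setminus Z$. By Lemma 2, (4) and Proposition 1, almost every path from $x$ that does not tend to $0$ lies over a path $(c_n+2^{-n}t)$ with $c$ nontrivial. There are countably many of these. If $t\ne0$, the path has probability zero by (W) and Lemma 1. If $t=0$, it runs around a periodic orbit through $x$. This orbit is not extreme, so again the probability is zero. Hence $h=1$ on $X\setminus Z$. Since $m$ has only countably many discontinuities, (b′) follows.

If $Z$ is empty, Lemma 2 gives (C). Suppose instead that $(c_n^+)$, say, is a nontrivial extreme cycle. A path from $c_0+t$ that tends to $0$ must leave $(c_n+2^{-n}t)$ at some step. Therefore
$$\sup_kP_{c_0+t}(k)\le\sup_nM(c_n^*+2^{-n}t)\to0\quad\text{as }t\downarrow0,$$
and (C) fails.

*Necessity.* Let $m$ be regular and low-pass. Lemma 1 gives (W₀) from (c′), and (W) from part (i). In particular, Lemma 2 applies.

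Suppose that (C′) fails. Then $Z$ contains a nonperiodic point. Indeed, if $x\in Z$ is periodic and its orbit is not extreme, the chain eventually leaves that orbit. It lands at a point of $Z$, and this point is nonperiodic because $T$ is one-to-one on periodic points.

For nonperiodic $x$, let $D(x)$ be the set of points that the chain from $x$ visits with positive probability. Each $y\in D(x)$ is nonperiodic, has the sign of $x$, and has a unique *level* $n=n(y)\ge0$ with $T^ny=x$. It is visited with probability
$$p(y)=M(y)M(Ty)\cdots M(T^{n-1}y).$$

LEMMA 3. *There are a nonperiodic $x\in Z$ and an $s\in(0,1)$ such that the intervals*
$$I_y=[\pi y,\ \pi y+2^{-n(y)}s],\qquad y\in D(x),$$
*are pairwise disjoint.*

**Proof.** The nonperiodic points of $Z$ form an absorbing set. Its closure $Z_0$ is also absorbing, since $M$ and the local inverses of $T$ are continuous on $X$. Put $K=\pi Z_0$. This is a compact proper subset of $\mathbf T$ in which the nonperiodic points are dense.

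*Case 1: $TK\not\subset K$.* Choose a nonperiodic $a\in K$ with $Ta\notin K$. Take $x\in Z_0$ over $a$, and $2s<d(Ta,K)$. Intervals of the same level are disjoint because $s<1$. If $n=n(y)<n(y')$, then $T^{n+1}I_y=[Ta,Ta+2s]$, while $T^{n+1}I_{y'}$ has its left end in $K$ and length at most $s$. These images are disjoint, so $I_y$ and $I_{y'}$ are disjoint.

*Case 2: $TK\subset K$.* Then $K$ is nowhere dense, since an interval is eventually mapped onto $\mathbf T$. Call $a\in K$ an *endpoint* if $(a,a+s]$ misses $K$ for some $s>0$. If also $b\in K$ and $T^nb=a$, then $(b,b+2^{-n}s]$ misses $K$. It is therefore enough to find a nonperiodic endpoint $a$. For then, with $x\in Z_0$ over $a$, each $I_y$ meets $K$ exactly in its left end, and these left ends are distinct.

Take any endpoint $a$, and suppose that $a=c_0$ for a cycle $c$. If some $c_n^*$ belongs to $K$, it is a nonperiodic endpoint. Otherwise, choose $\eta>0$ smaller than the distance from $K$ to each $c_n^*$. No point $a+t\in K$ with $0<|t|<\eta$ is periodic. For its successive periodic preimages would lie in $K$, and so would have to be the points $c_n+2^{-n}t$.

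The point $a$ is not isolated in $K$, since nonperiodic points are dense. So it is a limit of points of $K$ from the left. As $K$ is nowhere dense, there is an endpoint in $(a-\eta,a)$, and this endpoint is nonperiodic. ∎

Fix such an $x$, and put
$$\Delta(y)^2=\operatorname{osc}(m,I_y)^2+\operatorname{osc}(m,I_y^*)^2 .$$

LEMMA 4. *If $s$ is small enough, then*
$$E_x\sum_n\Delta(\xi_n)^2=\sum_{y\in D(x)}p(y)\Delta(y)^2<\infty.\tag{6}$$

**Proof.** Choose an open $V\supset\pi Y$ with $\overline V\cup\overline V^{\,*}\subset U$. Call $y$ *near* if $\pi y\in V$, and *far* otherwise. Decrease $s$ so that $I_y\cup I_y^*\subset U$ for all near $y$. By (5), the near points on any one path contribute at most $2C_0$.

The far points form a compact set disjoint from $Y$. Hence there are $L\ge1$ and $\rho<1$ such that $M(y)M(Ty)\cdots M(T^{L-1}y)\le\rho$ for every far $y$. Let $n_1<n_2<\cdots$ be the times at which a path is far. Since $p(\xi_n)$ is nonincreasing and $n_{i+L}\ge n_i+L$,
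$$p(\xi_{n_{i+L}})\le\rho\,p(\xi_{n_i}).\tag{7}$$
So there is a constant $N_0$ such that, for every $\tau>0$, a path contains at most $N_0$ far points with $\tau\le p(y)<2\tau$. Taking expectations, we obtain
$$\sum_{y\text{ far},\ \tau\le p(y)<2\tau}p(y)\le N_0 .\tag{8}$$

Applying (8) to $\tau,2\tau,4\tau,\ldots$ shows that at most $2N_0/\tau$ far points have $p(y)\ge\tau$. List the far points of $D(x)$ as $y_1,y_2,\ldots$ in decreasing order of $p$. Then $p(y_k)\le2N_0/k$. The intervals $I_{y_k}$ are disjoint, and so are the intervals $I_{y_k}^*$. Thus (R1) gives $\sum_kp(y_k)\Delta(y_k)^2<\infty$. ∎

LEMMA 5. *For every $t\in(0,s)$ there is a $y\in D(x)$ with $h(\pi y+2^{-n(y)}t)<1$.*

**Proof.** For a point $y$ with $T^ny=x$, write $\tilde y=\pi y+2^{-n}t$. Under $P_x$, define $r_n=m(\tilde\xi_n)/m(\xi_n)$. If $y$ and $y^*$ are the preimages of $\xi_{n-1}$, let $d_n$ be the distance between the unit vectors
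$$\big(m(y),m(y^*)\big)\quad\text{and}\quad\big(m(\tilde y),m(\tilde y^*)\big).$$
Then $d_n\le\Delta(\xi_n)$, and direct computation gives
$$E_x(r_n\mid\xi_0,\ldots,\xi_{n-1})=1-\tfrac12d_n^2,\qquad E_x\big((r_n-1)^2\mid\xi_0,\ldots,\xi_{n-1}\big)\le d_n^2 .$$
By (6), the martingale $\sum(r_n-1+\frac12d_n^2)$ is bounded in $L^2$, and the series $\sum d_n^2$ and $\sum(r_n-1)^2$ are finite almost surely. So $\sum(r_n-1)$ converges, and almost surely some tail of the product $\prod r_n$ has a positive limit.

Hence there are an $N$ and a $y\in D(x)$ of level $N$ such that, given $\xi_N=y$, the product $\prod_{n>N}r_n$ has a positive limit with positive probability. By Fatou's lemma,
$$\liminf_{j\to\infty}E_x\Big(\prod_{n=N+1}^{N+j}r_n^2\ \Big|\ \xi_N=y\Big)>0 .$$
This expectation equals $\sum M(\tilde y_1)\cdots M(\tilde y_j)$, summed over the finite paths $y,y_1,\ldots,y_j$ of positive probability. It is therefore the probability that the chain from $\tilde y$ follows one of the displaced paths for $j$ steps. These events decrease with $j$, so their intersection has positive probability. Since all the $y_i$ lie in $Z$, the chain approaches $\pi Z$ on this intersection and does not tend to $0$. ∎

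By Lemma 5, the countably many sets $\{t:h(\pi y+2^{-n(y)}t)<1\}$ cover $(0,s)$. One of them has positive measure, which contradicts (b′). This proves (C′) and completes part (ii). ∎

**Proof of (iii).**

*A family of filters.* Let $\theta:[0,1]\to[0,\pi/2]$ be continuous, with $\theta(0)=0$ and $\theta(1)=\pi/2$. The formulas
$$m(\xi/2)=\cos\theta(\xi),\qquad m\big((\xi+1)/2\big)=\sin\theta(\xi)$$
define a continuous filter. Its chain moves up to $(\xi+1)/2$ with probability $\sin^2\theta(\xi)$, and otherwise moves down to $\xi/2$.

Let $J=[1/4,3/8]$. Take continuous functions $\alpha,\kappa:J\to[0,\pi/2)$, with $\alpha=\pi/4$ and $\kappa=0$ at the ends of $J$. For $\xi\in J$ set
$$\theta(\xi/2)=\pi/2,\qquad\theta(\xi)=\pi/2-\alpha(\xi),\qquad\theta(2\xi)=\kappa(\xi),$$
and make $\theta$ linear on the four remaining intervals. Then $m$ is Lipschitz near $0$ and $1/2$. So (W₀) and (c′) hold, and Lemma 2 applies.

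Put $f_0(\xi)=(\xi+1)/4$ and $f_1(\xi)=(\xi+2)/8$. The intervals $f_0J=[5/16,11/32]$ and $f_1J=[9/32,19/64]$ are disjoint and interior to $J$. From $\xi\in J$ the chain proceeds in rounds. First it chooses a letter $i$, equal to $1$ with probability $\sin^2\alpha(\xi)$ and to $0$ otherwise, and reaches $2f_i(\xi)$ in one or two steps. Then it *escapes* upward, into $[3/4,7/8]$, with probability $\sin^2\kappa(f_i(\xi))$. Otherwise it moves down to $f_i(\xi)\in J$ and begins a new round.

We claim that *$m$ is low-pass if and only if escape is almost sure from almost every point of $J$.* A path that never escapes stays in $H=\frac12J\cup J\cup2J$, so the condition is necessary.

For the converse, note that $Z\subset H$. Indeed, from a point below $1/2$ and outside $H$ all successive downward moves are allowed, and from a point above $3/4$ all upward moves are allowed. By (4) and Lemma 2, almost every path that does not tend to $0$ has all its limit points in $Z$. The set of limit points is mapped into itself by $T$, and $0\notin Z$, so this set contains no dyadic rational. The path therefore eventually stays in the interior of $H$. It then visits $J$ and never escapes again. The claim follows from the Markov property.

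*Tents.* Let $G$ be the interior of $J$ with $f_0J\cup f_1J$ removed, and let $\beta$ be the distance to the complement of $G$. Thus $\beta$ is a sum of three tent functions, and $\beta\le1/64$. For a word $w=w_1\ldots w_n$ in the letters $0,1$, put
$$f_w=f_{w_n}\circ\cdots\circ f_{w_1},\qquad\beta_w=\beta\circ f_w^{-1}.$$
The sets $f_wG$ are disjoint and cover almost all of $J$.

Start at a point $f_w\zeta$, with $\zeta\in G$. Each round appends a letter to $w$. If we generate the letters forever, ignoring escapes, the probability of never escaping is
$$E\prod_{w'}\cos^2\kappa(f_{w'}\zeta),\tag{9}$$
where $w'$ runs through the successive words produced.

We next choose the heights of the tents. Let
$$\psi(u)=u+\sup_{0<v\le u}\frac{\Psi(v)}{v^2},\qquad\epsilon_n=\psi\big(4\omega(8^{-n})\big)+\sup_{k>4^{n-1}}k\lambda_k .$$
Then $\epsilon_n\to0$, while $\sum\omega(8^{-n})^2=\infty$. Divide the positive integers into consecutive finite blocks. Make them so long that the sums $\sigma_i$ of $\omega(8^{-n})^2$ over the blocks increase and exceed one, and $\epsilon_n\le2^{-i}$ beyond the $i$th block. On the $i$th block put $b_n=\omega(8^{-n})/\sqrt{\sigma_i}$. The sequence $b_n$ is nonincreasing, and
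$$b_n\le\min\big(1,\omega(8^{-n})\big),\qquad\sum b_n^2=\infty,\qquad\sum\epsilon_nb_n^2<\infty.\tag{10}$$

In both pairs we take $\kappa=\sum_{w\in\mathcal S}b_{|w|}\beta_w$ for a suitable set of words $\mathcal S$. The two members of a pair correspond to $q=1/3$ and $q=2/3$. We write $\gamma=\arcsin\sqrt q$.

*The first pair.* Let $\alpha$ be Lipschitz, with values in $(0,\pi/2)$, and equal to $\gamma$ on $f_0J\cup f_1J$. Let $\mathcal S$ consist of the words with more ones than zeros. After the first round, the letters are independent, and each is $1$ with probability $q$.

If $q=2/3$, the words almost surely belong to $\mathcal S$ from some time on. Since $\beta(\zeta)>0$ and $\sum b_n^2=\infty$, the quantity (9) vanishes, and $m$ is low-pass. If $q=1/3$, almost surely only finitely many of the words belong to $\mathcal S$. Then (9) is positive, and $m$ is not low-pass.

*The second pair.* Let $\alpha_0:J\to[0,1]$ be Lipschitz, equal to $\pi/4$ at the ends of $J$ and to $\gamma$ on $f_{01}J$, and zero exactly on $f_0J\cup f_{11}J$. Choose it independent of $q$ outside a compact neighborhood of $f_{01}J$ on which it is positive.

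To the words $u$ that are empty or end in $1$, assign disjoint sets $N_u\subset\{n:n>|u|\}$ with $\sum_{n\in N_u}b_n^2=\infty$. Infinite unions of the blocks above will do. Let $\mathcal A$ be the set of all words $u0^{n-|u|}$ with $n\in N_u$. It contains at most one word of each length. Put
$$\alpha=\alpha_0+\sum_{w\in\mathcal A}b_{|w|}\beta_w .$$
Let $\mathcal S$ consist of the words of $\mathcal A$ in which more than half of the maximal runs of ones have length two.

Write $e_w=\sin^2(b_{|w|}\beta(\zeta))$. For a current word $w$ of length at least two, the probability that the next letter is $1$ equals

- $q$, if $w$ ends in $01$;
- $0$, if $w$ ends in $11$;
- $e_w$ if $w\in\mathcal A$, and $0$ for any other $w$ ending in $0$.

By the choice of $N_u$, every run of zeros ends almost surely. So there are infinitely many runs of ones. Apart from the first few, they independently have length two with probability $q$, and length one otherwise. Since infinitely many runs of zeros end, the conditional Borel–Cantelli lemma shows that $\sum e_w=\infty$ almost surely, where the sum is over the words of $\mathcal A$ that are produced.

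If $q=2/3$, all but finitely many of these words belong to $\mathcal S$, so (9) vanishes. If $q=1/3$, only finitely many do, so (9) is positive. Again exactly one of the two filters is low-pass.

*The zeros.* In each pair, the two functions $\theta$ agree outside a compact set on which both take values in $(0,\pi/2)$. So the filters have the same zeros and agree near them.

The attractor of $f_0,f_1$ is uncountable, and $\kappa$ vanishes on it. No escape is possible from its points, so (C′) fails. The low-pass member satisfies (W), by part (i) and the inequality $\int_1^2S_c(\pm t)\,dt/t\le W^\pm(c)$. So does the other member, since (W) depends only on the filter near its zeros.

*Regularity.* It is enough to estimate $\theta$. It is a Lipschitz function plus the difference of two sums of nonnegative tents with nonoverlapping supports. The oscillation of such a sum on an interval is the supremum of the oscillations of its tents. Hence
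$$\operatorname{osc}(\theta,I)\le C|I|+2\sup_{\text{tents }\Lambda}\operatorname{osc}(\Lambda,I).\tag{11}$$
A tent belonging to a word of length $n$ has height at most $b_n$ and slope at most $8^nb_n$. By (10) and concavity, its oscillation on $I$ is at most $\omega(8^{-n})\min(1,8^n|I|)\le\omega(|I|)$. This gives the modulus of continuity.

In the first pair, the tents from words shorter than $n$ have total variation $O(2^n)$, and the remaining tents add up to at most $b_n$. Thus, for disjoint intervals $I_k$,
$$\sum_{4^{n-1}<k\le4^n}\lambda_k\operatorname{osc}(\theta,I_k)^2\le C\epsilon_n4^{-n}\big(2^n+4^nb_n^2\big).$$
By (10) the right side is summable in $n$. A nontrivial extreme cycle would lie in the interior of $H$, and so would pass through $J$, where neither move is certain. Hence $\pi Y=\{0\}$ by Proposition 2, and (R2) holds.

In the second pair there are at most six tents for each length $n$. Put $\Psi_1(u)=u^2\psi(u)$. For one such tent $\Lambda$,
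$$\sum_k\Psi_1\big(4\operatorname{osc}(\Lambda,I_k)\big)\le32\,b_n^2\,\psi(4b_n)\le32\,\epsilon_nb_n^2 .$$
By (10) and (11), the sums $\sum_k\Psi_1(\operatorname{osc}(\theta,I_k))$ are bounded. Since $\Psi_1(u)\ge\Psi(u)+u^3$, this gives the required bound for $\Psi$. It also gives bounded cubic variation, and hence (R1). ∎

**The multidimensional case.**

Let $B$ be the transpose of an expansive integer $d\times d$ matrix, with $d\ge2$. We do not assume that $B$ is a similarity. Let $T$ be the map that $B$ induces on $\mathbf T^d$, and let $\Gamma$ be its kernel. A filter now satisfies $\sum_{e\in\Gamma}M(\xi+e)=1$. All the earlier definitions carry over, with $B^{-n}$ in place of $2^{-n}$ and
$$S_c(t)=\sum_{n\ge1}\ \sum_{e\in\Gamma\setminus\{0\}}M(c_n+e+B^{-n}t).$$
Choose a norm in which $B^{-1}$ is a strict contraction. Proposition 1 and Theorem 1(i) hold with the same proofs. For continuous filters no one-sided points are needed, and Proposition 2 and Lemma 2 also carry over.

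Let $Q$ be the closed unit ball, and put $Q_n=B^{-n}Q$. Call a continuous filter *regular* if there are a finite Borel measure $v$ on $\mathbf T^d$, an increasing function $\omega$ with $\int_0^1\omega(t)^2dt/t<\infty$, and a summable sequence $\epsilon_n\ge0$, such that for all $n$
$$\operatorname{osc}(m,\xi+Q_n)\le\omega\big(v(\xi+2Q_n)\big)\quad\text{for all }\xi,\tag{12}$$
$$\operatorname{osc}(m,\xi+Q_n)^2\le v(\xi+2Q_n)+\epsilon_n\quad\text{for }\xi\text{ in an open set }U\supset Y+\Gamma.\tag{13}$$
For $B=2I$, for example, point masses in $v$ allow finitely many cusps of the form $(\log1/|\xi-\xi_0|)^{-a}$, with any $a>0$.

THEOREM 2. *Let $m$ be a regular continuous filter on $\mathbf T^d$, and fix any $t_0\ne0$. Then $m$ is low-pass if and only if $S_0(t_0)<\infty$, $S_c(t_0)=\infty$ for every nontrivial cycle $c$, and* (C′) *holds. In that case $h=1$ except on the finitely many nontrivial extreme cycles.*

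**Proof.** We first replace Lemma 1. If $c$ is not extreme, then $S_c\equiv\infty$. Let $c$ be extreme and $t\ne0$, and choose $j$ with $0\notin t+2Q_j$. The sets $B^{-n}(t+2Q_j)$ shrink to $0$ and have bounded overlap. So (13) gives
$$\sum_n\sum_{e\in\Gamma}\operatorname{osc}\big(m,\ c_n+e+B^{-n}(t+Q_j)\big)^2<\infty .$$
Thus, if $S_c$ converges at one point of $t+Q_j$, it converges uniformly on that set. Since $\mathbf R^d\setminus\{0\}$ is connected, $S_c$ either diverges on all of it or converges locally uniformly. In the latter case, for $c=0$, uniform convergence on the closure of $BQ\setminus Q$ gives $S_0(t)\to0$ as $t\to0$.

Sufficiency, the last assertion of the theorem, and the necessity of the conditions on $S_c$ now follow as before.

Suppose that $m$ is low-pass and that (C′) fails. Choose a nonperiodic $x\in Z$. By Proposition 2, $x\notin Y$. Take an open $V\supset Y$ with $V+\Gamma\subset U$ and $x\notin\overline V$, and define near and far points as in Lemma 4. Then (7) and (8) hold. Choose $j$ so that $x+4Q_j$ misses $V$ and $4Q_j\cap\mathbf Z^d=\{0\}$. By adding translates, we may assume that $v$ is $\Gamma$-invariant. For $y\in D(x)$ put
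$$v_y=v(y+2Q_{n(y)+j}),\qquad\Delta(y)^2=\sum_{e\in\Gamma}\operatorname{osc}(m,\ y+e+Q_{n(y)+j})^2 .$$

In place of Lemma 3 we prove
$$\sum_{y\in D(x)}\sqrt{p(y)}\;v_y<\infty.\tag{14}$$
Fix $\xi$, and let $y_1,y_2,\ldots$ be the points of $D(x)$ with $\xi\in y_i+2Q_{n(y_i)+j}$. By the choice of $j$ their levels are distinct, say $n_1<n_2<\cdots$. For $i\le k$ we have $y_k-y_i\in4Q_{n_i+j}$. So $T^{n_i}y_k$ lies in $x+4Q_j$ and is far. The path from $x$ to $y_k$ therefore contains at least $k$ far points, and (7) gives $p(y_k)\le\rho^{\lfloor(k-1)/L\rfloor}$. Hence $\sum_k\sqrt{p(y_k)}$ is bounded independently of $\xi$. Integration against $v$ proves (14).

We now deduce (6). For near $y$, (13) gives $\Delta(y)^2\le|\Gamma|(v_y+\epsilon_{n(y)+j})$. These points make a finite contribution, by (14) and because $p$ sums to one on each level. For far $y$ with $v_y\ge\sqrt{p(y)}$, we have $p(y)\Delta(y)^2\le|\Gamma|\sqrt{p(y)}\,v_y$, and (14) applies again. By (12) and (8), the remaining far points contribute at most
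$$|\Gamma|\,N_0\sum_{i\ge0}\omega\big(2^{(1-i)/2}\big)^2<\infty .$$

The proof of Lemma 5 now applies to every $t\in Q_j$, with the unit vectors $(m(y+e))_{e\in\Gamma}$. It shows that $h<1$ on a set of positive measure, which is a contradiction. ∎

We do not claim that (12) and (13) are optimal, and we have not extended Theorem 1(ii) to discontinuous filters in several variables.
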